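# Optimal Photon Interferometry in Schwarzschild Spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** The largest part of a photon's gravitational phase that cannot be imitated by uniform acceleration, or by Newtonian gravity, is determined. A static laboratory of radar radius $L$ is placed at areal radius $r$, and $\varepsilon=GML^2/c^2r^3$. It is proved that every arrangement of mirrors in it has a uniformly accelerated copy that reproduces all photon flight times to the fraction $\varepsilon/3$, and a Newtonian copy that reproduces them to $\varepsilon/6$. Both constants are shown to be optimal up to relative corrections of order $L/r$, in strong as well as weak fields. They are approached by wheel-shaped interferometers, which are insensitive to mirror displacements at first order and whose tidal phase is twice the Newtonian value. When calibrated delay lines are allowed, the optimal fractions are $\varepsilon$ and $\varepsilon/6$. The sharp quantum limit for tests with freely propagating photons is also derived.

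## I. INTRODUCTION

Photon interferometry is one of the few settings in which a quantum effect and a relativistic gravitational effect can be seen together. A gravitational phase shift tests Einstein's theory only to the extent that simpler descriptions fail to reproduce it. In this paper we determine exactly how far they can fail.

Molaei [1] studied a rectangular Mach-Zehnder interferometer in Schwarzschild spacetime. He found a phase of magnitude $2\Omega glh/c^3$, twice the value in Newtonian gravity or in an accelerated frame. He concluded that observing it would falsify both Newtonian gravity and the extension of the Einstein equivalence principle beyond a point. That calculation uses arms of equal coordinate length, and Brodutch et al. [2] had shown that the factor of two disappears for arms of equal proper length. A falsification must therefore allow for the rival theory placing the mirrors slightly differently.

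Several devices that do respond to curvature are known. They include Synge's five-point detector [3] and the fiber interferometer of Mieling, Hilweg and Walther [4], which measures the second derivative of the redshift with height. A general theory of stationary interferometers is given in [5], a spectral enhancement of the redshift signal in [6], and quantum Cramér-Rao bounds for a prescribed family of metrics in [7]. To our knowledge, the best test over all interferometers in a given laboratory has not been found.

The related geometric problem is to map a curved ball with least distortion. Milnor [8] solved it for spherical caps, and Kloeckner [9] obtained sharp bounds when the ball is more curved than the target. These bounds say nothing here, because the relevant difference of curvatures is trace-free.

Our aim is to solve this optimization problem. The table gives the largest fractional discrepancy in photon delays that no repositioning of the apparatus can remove. Each entry holds up to a factor $1+O(L/r)$.

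| Description to be falsified | Free flight only | With calibrated delay lines |
|---|---|---|
| Uniform acceleration | $\varepsilon/3$ | $\varepsilon$ |
| Newtonian gravity | $\varepsilon/6$ | $\varepsilon/6$ |

Section II defines the three laboratories and the thresholds. Section III constructs the optimal copy, and Section IV the optimal interferometers. Delay lines are treated in Section V and the quantum limit in Section VI. Section VII gives bounds for the full Maxwell field and for other static vacuum spacetimes.

Three earlier ideas are used. The comparison of a rim with its spokes is the basis of Milnor's argument [8]. Combinations of flight times that cancel mirror displacements were introduced for gravitational waves by Kawamura and Chen [10], including a square with a central station. Proving optimality by pairing a balanced network with a bounded strain field is Michell's method for trusses [11]. The main new ingredient is the strain field of Section III.

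Except in Section VII A we use geometric optics, with pointlike stations that act identically in the theories being compared, and we ignore polarization. The units are $G=c=\hbar=1$ unless the constants are displayed.

## II. STATIC LABORATORIES IN THREE THEORIES

### A. Optical Metric and Its Curvature

A static metric and its optical metric are

$$ds^2=-N^2dt^2+\gamma_{ij}\,dX^idX^j,\qquad h_{ij}=N^{-2}\gamma_{ij}.\tag{1}$$

We choose a static reference observer $O$ and set $N(O)=1$. By Fermat's principle, the flight time $d(a,b)$ between two nearby static stations is their distance in the metric $h$. A photon whose frequency at $O$ is $\Omega$ acquires the phase $\Omega\, d(a,b)$.

Let $O$ lie at areal radius $r>2M$ in Schwarzschild spacetime, with the $z$ axis vertical. Its acceleration and tidal tensor are

$$g=\frac{M}{r^2\sqrt{1-2M/r}},\qquad \nabla_i\nabla_jN=\mathcal E\,\mathrm{diag}(1,1,-2),\qquad \mathcal E=\frac{M}{r^3},\tag{2}$$

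where $\nabla$ is the connection of $\gamma$. We compare three theories, labeled by $q$.

- **Einstein gravity, $q=2$.** The metric is Schwarzschild's.
- **Newtonian gravity, $q=1$.** Space is Euclidean, $N=1+M_*/r_*-M_*/|\mathbf X|$, and $O$ lies at $|\mathbf X|=r_*$. We take $r_*=g/\mathcal E$ and $M_*=gr_*^2$, so that both the acceleration and the tidal tensor agree with (2).
- **Uniform acceleration, $q=0$.** Space is Euclidean and $N=1+gZ$.

The last two correspond to Schemes I and II of [1].

At $O$, the conformal transformation law for the sectional curvature of the plane with unit normal $\boldsymbol\nu$ is

$$K_h(\boldsymbol\nu)=K_\gamma(\boldsymbol\nu)+\nabla^2N-\nu^i\nu^j\nabla_i\nabla_jN-|\nabla N|^2.\tag{3}$$

In Schwarzschild spacetime $K_\gamma=\mathcal E(3\nu_z^2-1)$. The second derivatives of $N$ contribute the same amount when $q=1$ or $2$. Hence, exactly,

$$K_q(\boldsymbol\nu)=q\,\mathcal E\,(3\nu_z^2-1)-g^2.\tag{4}$$

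### B. Flight Times and Clock Rates

The laboratory is the ball $d(O,\cdot)\le L$ in Schwarzschild spacetime. Put

$$\varepsilon=\mathcal EL^2,\qquad \ell=\frac Lr,\qquad \mu_q=\frac{(2-q)\,\varepsilon}{6}.\tag{5}$$

Throughout, $\ell$ is small and $M/r\le m_0$ for a fixed $m_0<1/2$. The constants in $O(\cdot)$ depend only on $m_0$, and never on the apparatus. Note that $\varepsilon\le\ell^2$, $gL=O(\ell)$ and $g^2L^2=O(\varepsilon)$.

In each theory, let $L\mathbf x$ be Riemann normal coordinates of $h$ at $O$, and let $(\rho,\phi,z)$ be the cylindrical coordinates of $\mathbf x$. The laboratory is $|\mathbf x|\le1$. For a unit vector $\mathbf n$ define

$$Q(\mathbf x,\mathbf n)=3(\mathbf x\times\mathbf n)_z^2-|\mathbf x\times\mathbf n|^2,\qquad R_q=q\varepsilon Q-g^2L^2|\mathbf x\times\mathbf n|^2.\tag{6}$$

Both are constant along the line through $\mathbf x$ with direction $\mathbf n$. Appendix A shows that, for $|\mathbf x|,|\mathbf x'|\le2$ and $\mathbf n$ along $\mathbf x'-\mathbf x$,

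$$d_q(\mathbf x,\mathbf x')=L|\mathbf x'-\mathbf x|\left[1-\tfrac16R_q(\mathbf x,\mathbf n)+O(\varepsilon\ell)\right],\tag{7}$$

$$\ln N_q(\mathbf x)=gLz-\tfrac12g^2L^2\rho^2+\tfrac12\varepsilon_q(\rho^2-2z^2)+O(\varepsilon\ell),\tag{8}$$

where $\varepsilon_0=0$ and $\varepsilon_1=\varepsilon_2=\varepsilon$.

### C. Copies and Thresholds

An *apparatus* is a finite set of static stations in the laboratory, one of which is $O$. The stations carry sources, mirrors, beam splitters and detectors.

***Copy:*** *A copy of an apparatus in theory $q\in\{0,1\}$ is any placement of its stations in that theory, with $O$ at the reference point. Its error is the largest value of $|d_q(a,b)/d_2(a,b)-1|$ over pairs of distinct stations.*

***Falsification Threshold:*** *The threshold $\delta_q$ is the supremum, over all apparatus, of the infimum of the error over all copies.*

A calibrated delay line at station $a$, such as a fiber spool, holds the photon for a known proper time $\tau$. The corresponding coordinate time is $\tau/N(a)$. To allow for such devices we also include $\max_a|N_2(a)/N_q(a)-1|$ in the error, and call the resulting threshold $\delta_q^{\rm cal}$.

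## III. OPTIMAL COPY OF A SCHWARZSCHILD LABORATORY

The obvious copy gives each station the same normal coordinates in both theories. Since $Q$ ranges over $[-1,2]$, Equation (7) shows that its error can reach $2\mu_q$. A uniform rescaling lowers this to $3\mu_q/2$. To do better, we move the station at $\mathbf x$ to

$$\mathbf y=\mathbf x+\mu_q\,\boldsymbol\zeta(\mathbf x),\tag{9}$$

where $\boldsymbol\zeta$ is the polynomial vector field

$$\zeta_\rho=\rho\left[z^2(1+\rho^2)-1\right],\qquad \zeta_\phi=0,\qquad \zeta_z=z\left[1-\frac{\rho^4}{2}-\frac{\rho^8}{2}-\frac{z^2}{6}\right].\tag{10}$$

The origin is fixed. For two points of the laboratory,

$$|\mathbf y'-\mathbf y|=|\mathbf x'-\mathbf x|\left[1+\mu_q\langle n_in_j\partial_i\zeta_j\rangle+O(\varepsilon^2)\right],$$

where $\langle\cdot\rangle$ is the average over the segment from $\mathbf x$ to $\mathbf x'$. The position and direction of the segment change by $O(\varepsilon)$, so $R_q$ changes by $O(\varepsilon^2)$. Since $R_2-R_q=6\mu_qQ$, Equation (7) gives

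$$\frac{d_q(\mathbf y,\mathbf y')}{d_2(\mathbf x,\mathbf x')}=1+\mu_q\langle S_{ij}n_in_j\rangle+O(\varepsilon\ell),\tag{11}$$

where the symmetric tensor $S$ is defined by $S_{ij}n_in_j=Q+n_in_j\partial_i\zeta_j$.

In the orthonormal cylindrical frame,

$$Q=(2\rho^2-z^2)\,n_\phi^2-(zn_\rho-\rho n_z)^2.$$

The nonzero components of $S$ are therefore

$$\begin{aligned}
S_{\rho\rho}&=-z^2+\partial_\rho\zeta_\rho=3\rho^2z^2-1,\\
S_{\phi\phi}&=2\rho^2-z^2+\zeta_\rho/\rho=2\rho^2+\rho^2z^2-1,\\
S_{zz}&=-\rho^2+\partial_z\zeta_z=1-\tfrac12\left(2\rho^2+\rho^4+\rho^8+z^2\right),\\
S_{\rho z}&=\rho z+\tfrac12(\partial_z\zeta_\rho+\partial_\rho\zeta_z)=2\rho z\,(1-\rho^6).
\end{aligned}\tag{12}$$

Appendix B proves that

$$-1\le S_{ij}n_in_j\le1\qquad\text{for all }|\mathbf x|\le1,\ |\mathbf n|=1.\tag{13}$$

Every segment lies in the ball, so (11) and (13) give

$$\delta_q\le\mu_q+O(\varepsilon\ell).\tag{14}$$

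Consider an interferometer whose arms have total flight times $T_I$ and $T_{II}$, with any number of legs and repeated passes. Summing (11) over the legs gives

$$|\Delta\Phi_2-\Delta\Phi_q|\le\mu_q\,\Omega\,(T_I+T_{II})\,[1+O(\ell)].\tag{15}$$

*Thus the single map (9) reproduces the phases of all interferometers in the laboratory at once, to the accuracy (15).*

## IV. WHEEL INTERFEROMETRY IN SCHWARZSCHILD SPACETIME

In the plane $z=0$, Equation (12) gives $S_{\rho\rho}=-1$ everywhere and $S_{\phi\phi}=+1$ on the boundary circle. This suggests sending one arm along horizontal spokes and the other around the rim.

### A. Construction of the Interferometer

Choose angles $0=\beta_0<\beta_1<\dots<\beta_n=\pi$ with $\alpha_k=\beta_k-\beta_{k-1}<\pi/2$, and put $\alpha_{n+1}=\alpha_1$. The hub is $O$, and the rim stations have nominal positions

$$\mathbf x_k=(\cos2\beta_k,\ \sin2\beta_k,\ 0).$$

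The $k$th rim leg joins $\mathbf x_{k-1}$ to $\mathbf x_k$. It has length $2\sin\alpha_k$ and passes at distance $\cos\alpha_k$ from the hub. For a constant $p>0$, the numbers of passes are

$$\text{arm }I:\ \ p\,(\tan\alpha_k+\tan\alpha_{k+1})\ \text{ on spoke }k,\qquad \text{arm }II:\ \ \frac{p}{\cos\alpha_k}\ \text{ on rim leg }k.\tag{16}$$

Both arms have the nominal flight time $T=2pL\sum_k\tan\alpha_k$.

Let $w_{ab}$ be the number of passes between $a$ and $b$, counted positive for arm $I$ and negative for arm $II$. Let $\mathbf n_{ab}$ be the nominal unit vector from $a$ to $b$.

At $\mathbf x_k$, the directions to the two neighbors are $\cos\alpha_{k+1}\,\hat{\boldsymbol\phi}-\sin\alpha_{k+1}\,\hat{\boldsymbol\rho}$ and $-\cos\alpha_k\,\hat{\boldsymbol\phi}-\sin\alpha_k\,\hat{\boldsymbol\rho}$. The direction to the hub is $-\hat{\boldsymbol\rho}$. Hence

$$\sum_bw_{ab}\,\mathbf n_{ab}=0\tag{17}$$

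at every rim station. The same holds at the hub, because the sum of the left side over all $a$ vanishes by antisymmetry.

We define the shape factor

$$\Lambda=\frac{\sum_k\sin\alpha_k\cos\alpha_k}{\sum_k\tan\alpha_k},\tag{18}$$

which tends to $1$ as $\max_k\alpha_k\to0$.

The numbers (16) can be made integers. If every $\cos\beta_k$ and $\sin\beta_k$ is rational, a suitable $p$ makes them all even. Each arm is then a connected multigraph with even degrees, so it can be traversed as one closed path starting at $\mathbf x_0$. Rational points are dense on the circle, so two-arm interferometers exist with $\Lambda$ arbitrarily close to $1$.

The simplest integer example is the regular hexagon with $p=\sqrt3$. One arm traverses each spoke twice, and the other goes twice around the rim. Here $T=12L$ and $\Lambda=3/4$.

### B. Phase Shift and Mirror Displacements

We add survey stations at the unit vectors $\mathbf e_1,\mathbf e_2,\mathbf e_3$, where these are not already occupied. They serve only to fix the rough shape of the wheel, for example to exclude a cone.

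A placement in any of the three theories is *within tolerance $\eta$* if every mutual flight time differs from $L|\mathbf x_a-\mathbf x_b|$ by at most $\eta L$. Let $\lambda$ be the shortest nominal leg in units of $L$, and assume that $\eta'=\eta+\varepsilon$ is small compared with $\lambda$. By Appendix C, the normal coordinates of such a placement are

$$\mathbf y_a=U(\mathbf x_a+\boldsymbol\xi_a),\qquad |\boldsymbol\xi_a|=O(\eta'),\tag{19}$$

for some orthogonal matrix $U$.

A leg of nominal length $l_{ab}$ then has coordinate length

$$l_{ab}+\mathbf n_{ab}\cdot(\boldsymbol\xi_b-\boldsymbol\xi_a)+O(\eta'^2/l_{ab}).$$

We insert this in (7) and form $\Delta T=T_I-T_{II}=\sum w_{ab}\,d(a,b)$, summed over the legs. The nominal lengths cancel because the arms are equal. The terms linear in $\boldsymbol\xi$ cancel by (17).

Up to $O(\varepsilon\eta'/\lambda)$, the quantity $R_q$ vanishes on the spokes and equals $L^2K_q(\boldsymbol\nu)\cos^2\alpha_k$ on rim leg $k$, where $\boldsymbol\nu=U\mathbf e_3$. Therefore

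$$\frac{\Delta T_q}{T}=\frac{\Lambda}{6}\,L^2K_q(\boldsymbol\nu)+O\!\left(\varepsilon\ell+\frac{\eta'^2}{\lambda^2}\right).\tag{20}$$

For a horizontal wheel, the leading phase is

$$\Delta\Phi_q=\frac{\Lambda}{6}\,\Omega TL^2\,(2q\,\mathcal E-g^2).\tag{21}$$

In particular,

$$\Delta\Phi_2-\Delta\Phi_0=2\,(\Delta\Phi_1-\Delta\Phi_0).\tag{22}$$

In a weak field $g^2\ll\mathcal E$, and $\Delta\Phi_0$ is negligible.

*The tidal phase of the wheel in Einstein gravity is thus twice its Newtonian value, and this factor of two survives all mirror displacements that are small compared with $\lambda L\sqrt\varepsilon$.*

### C. Optimality

We now bound $\delta_q$ from below. Equation (20) holds for real weights, so we may take a regular polygon with $n=\lceil\ell^{-1/2}\rceil$ sides. Then $\Lambda=\cos^2(\pi/n)=1-O(\ell)$ and $\lambda^{-2}=O(1/\ell)$. Place this wheel and its survey stations at their nominal positions in Schwarzschild spacetime.

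Consider a copy in theory $q$ with error $\delta$. We may assume $\delta\le\varepsilon$, since otherwise $\delta>\mu_q$ already. Both placements are then within tolerance $O(\varepsilon)$. The remainder in (20) is $O(\varepsilon\ell+\varepsilon^2/\ell)=O(\varepsilon\ell)$.

Whatever the orientation of the copy, Equation (4) gives

$$K_2(\mathbf e_3)-K_q(\boldsymbol\nu)\ge2(2-q)\,\mathcal E.$$

On the other hand, each arm of the copy is correct to the fraction $\delta$. Hence

$$2T\,[\mu_q-O(\varepsilon\ell)]\le\Delta T_2-\Delta T_q\le2T\delta\,[1+O(\varepsilon)].$$

So $\delta\ge\mu_q-O(\varepsilon\ell)$. Together with (14), this proves the main result.

***Sharp Thresholds:*** *For a static laboratory in Schwarzschild spacetime,*

$$\boxed{\ \delta_0=\frac13\,\frac{GML^2}{c^2r^3}\left[1+O\!\left(\frac Lr\right)\right],\qquad \delta_1=\frac16\,\frac{GML^2}{c^2r^3}\left[1+O\!\left(\frac Lr\right)\right].\ }\tag{23}$$

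*The copy (9) is optimal at leading order, and horizontal wheels come arbitrarily close to equality in (15) as $\ell\to0$.*

## V. INTERFEROMETRY WITH CALIBRATED DELAY LINES

The map (9) moves each station by $O(\varepsilon)$. By (8), this changes $\ln N_q$ by only $O(\varepsilon\ell)$. Thus

$$\ln\frac{N_2(\mathbf x)}{N_q(\mathbf y)}=\tfrac12(\varepsilon-\varepsilon_q)(\rho^2-2z^2)+O(\varepsilon\ell).\tag{24}$$

For $q=1$ the leading term vanishes. Since $\delta_1^{\rm cal}\ge\delta_1$, the Newtonian threshold is unchanged. For $q=0$ the leading term is at most $\varepsilon$ in magnitude, so $\delta_0^{\rm cal}\le\varepsilon+O(\varepsilon\ell)$.

To see that the last bound is sharp, take stations at $O,\mathbf e_1,\mathbf e_2,\pm\mathbf e_3$, and an accelerated copy with error at most $\varepsilon$. By Appendix C, the last two stations lie at $\mathbf y_\pm=\pm\boldsymbol\nu+O(\varepsilon)$ for a unit vector $\boldsymbol\nu$.

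Agreement of the clock rate at $\mathbf y_+$ requires $gL(1-\nu_z)=O(\varepsilon)$. This implies $g^2L^2(1-\nu_z^2)=O(\varepsilon\ell)$. Equation (8) then gives

$$\ln N_0(\mathbf y_+)+\ln N_0(\mathbf y_-)=O(\varepsilon\ell),\qquad \ln N_2(\mathbf e_3)+\ln N_2(-\mathbf e_3)=-2\varepsilon+O(\varepsilon\ell).$$

One of the two rates is therefore wrong by at least $\varepsilon-O(\varepsilon\ell)$. We conclude that

$$\delta_0^{\rm cal}=\varepsilon\,[1+O(\ell)],\qquad \delta_1^{\rm cal}=\frac{\varepsilon}{6}\,[1+O(\ell)].\tag{25}$$

The vertical second difference used here is the observable of [4]. *Calibrated delay lines triple the threshold for uniform acceleration, but give no advantage against Newtonian gravity.*

## VI. QUANTUM LIMIT ON THE FALSIFICATION

We now allow entangled states and adaptive measurements. A *protocol* is a finite sequence of steps acting on finitely many photons, modes and ancillas. Each step is of one of two kinds:

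- A unitary operation at the stations, which acts identically in both theories.
- A flight, which multiplies the creation operator of a mode of frequency $\Omega$ sent from $a$ to $b$ by $e^{i\Omega d(a,b)}$.

Intermediate measurements and feedback are included by means of the ancillas. Expanding in occupation numbers before each flight, we can write the final state as

$$|\Psi\rangle=\sum_je^{i\Phi_j}|\chi_j\rangle.\tag{26}$$

The nonzero vectors $|\chi_j\rangle$ do not depend on the flight times. The phase $\Phi_j$ is the sum of $\Omega d$ over all flights of all photons in history $j$.

The resource is $\mathcal A=\max_j\Phi_j$, evaluated at the nominal Schwarzschild placement. Thus $\hbar\mathcal A$ is the largest total of photon energy times flight time in any history.

Suppose the normal coordinates of each station are known beforehand only to within $\eta$, where $\varepsilon\ll\eta\ll\sqrt\varepsilon$. Einstein gravity and theory $q$ have equal prior probability. Let $P_{\rm err}$ be the probability of choosing the wrong theory, for the least favorable placements allowed. We take $\ell\to0$ with $\mu_q\mathcal A\le\pi/2$ fixed.

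### A. Bound for Arbitrary Protocols

The copy (9) is an allowed placement, because it moves the stations by $O(\varepsilon)$. Interpolate every flight time linearly between the original, at $s=0$, and this copy, at $s=1$. Then

$$|\Psi(s)\rangle=\sum_je^{i\Phi_j+is\theta_j}|\chi_j\rangle,\qquad |\theta_j|\le\Theta=\mu_q\mathcal A\,[1+O(\ell)].$$

This vector is produced by a product of unitaries, so it has norm one for every real $s$.

Bernstein's inequality [12] states that a finite sum $f(s)=\sum_jc_je^{i\theta_js}$ with $|\theta_j|\le\Theta$ satisfies $\sup|f'|\le\Theta\sup|f|$ on the real line. Applying it to $\langle v|\Psi(s)\rangle$ for every unit vector $v$ gives $\|\Psi'(s)\|\le\Theta$.

The two final states are therefore joined by a path of length at most $\Theta$ on the unit sphere. For $\Theta\le\pi/2$ this means $|\langle\Psi(0)|\Psi(1)\rangle|\ge\cos\Theta$, a bound of the type familiar from the discrimination of Hamiltonians [13]. Helstrom's formula [14] now gives

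$$P_{\rm err}\ge\tfrac12\left[1-\sqrt{1-|\langle\Psi(0)|\Psi(1)\rangle|^2}\right]\ge\tfrac12\left[1-\sin(\mu_q\mathcal A)\right]-o(1).\tag{27}$$

### B. Attainment by the Wheel

Send the N00N state $(|\mathcal N,0\rangle+|0,\mathcal N\rangle)/\sqrt2$ through a horizontal wheel of fixed shape. Then $\mathcal A=\mathcal N\Omega T\,[1+O(\varepsilon)]$, and the relative phase of the two components is $\mathcal N\Omega\Delta T$.

Because $\eta^2\ll\varepsilon$, Equation (20) fixes this phase up to $o(1)$ in each theory, uniformly over the allowed placements. The two values differ by $2\Lambda\mu_q\mathcal A+o(1)$.

Let $\bar\theta$ be the mean of the two nominal values, and measure in the basis $(|0,\mathcal N\rangle\pm ie^{i\bar\theta}|\mathcal N,0\rangle)/\sqrt2$. The error probability is $\tfrac12[1-\sin(\Lambda\mu_q\mathcal A)]+o(1)$. Since $\Lambda$ can be arbitrarily close to $1$, this matches (27).

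***Quantum Limit:*** *The least error probability over all apparatus and protocols tends to $\tfrac12[1-\sin(\mu_q\mathcal A)]$. The resource that is necessary and sufficient for a vanishing error is, at leading order,*

$$\mathcal A_0=\frac{3\pi}{2}\,\frac{c^2r^3}{GML^2}\quad\text{against uniform acceleration},\qquad \mathcal A_1=2\mathcal A_0\quad\text{against Newtonian gravity}.\tag{28}$$

## VII. BEYOND GEOMETRIC OPTICS AND SPHERICAL SYMMETRY

### A. Photons of Arbitrary Frequency in a Cavity

Consider a Lipschitz cavity with perfectly conducting walls inside the laboratory. Its modes satisfy

$$\nabla\times(\boldsymbol\kappa^{-1}\nabla\times\mathbf E)=\omega^2\boldsymbol\kappa\mathbf E,$$

where $\nabla\times$ is the coordinate curl and $\boldsymbol\kappa=\sqrt{\det h}\;h^{-1}$ is the constitutive tensor used in [1]. The positive eigenvalues $\omega_k^2$ are the min-max values of

$$\frac{\int(\nabla\times\mathbf E)\cdot\boldsymbol\kappa^{-1}(\nabla\times\mathbf E)\,d^3X}{\min_{\nabla\times\mathbf E_0=0}\int(\mathbf E+\mathbf E_0)\cdot\boldsymbol\kappa(\mathbf E+\mathbf E_0)\,d^3X}.\tag{29}$$

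Here all fields have zero tangential part on the walls, and $\mathbf E$ is taken modulo curl-free fields. This space does not depend on the metric, so eigenvalues can be compared as in [15].

Map the cavity by (9) and pull back the optical metric of theory $q$. Letting $\mathbf x'\to\mathbf x$ in (11) shows that the principal stretches $e^{\sigma_i}$ satisfy $|\sigma_i|\le\mu'=\mu_q+O(\varepsilon\ell)$.

The eigenvalues of the new $\boldsymbol\kappa$ relative to the old one are $e^{\sigma_1+\sigma_2+\sigma_3-2\sigma_i}$, which lie between $e^{-3\mu'}$ and $e^{3\mu'}$. The quotient (29) therefore changes by a factor between $e^{-6\mu'}$ and $e^{6\mu'}$. Hence

$$\left|\ln\frac{\omega_k^{(q)}}{\omega_k^{(2)}}\right|\le3\mu_q+O(\varepsilon\ell)\qquad\text{for every }k.\tag{30}$$

*The copy thus reproduces the whole photon spectrum to tidal order, with no short-wavelength approximation.* We do not claim that the factor 3 is sharp.

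### B. General Static Vacuum Spacetimes

In any static vacuum spacetime, the field equations give $\nabla^2N=0$ and $K_\gamma(\boldsymbol\nu)=-\mathcal E_{ij}\nu^i\nu^j$ at $O$, where $\mathcal E_{ij}=\nabla_i\nabla_jN$. Equation (3) becomes $K_h=-2\mathcal E_{ij}\nu^i\nu^j-g^2$.

Let $\mathcal E_1\le\mathcal E_2\le\mathcal E_3$ be the eigenvalues of $\mathcal E_{ij}$. Let $Q_i$ and $\boldsymbol\zeta_i$ denote (6) and (10) with the $i$th eigenvector as axis. For $\mathbf v=\mathbf x\times\mathbf n$, tracelessness gives

$$-3\,\mathcal E_{ij}v^iv^j=(\mathcal E_2-\mathcal E_1)\,Q_1-(\mathcal E_3-\mathcal E_2)\,Q_3.$$

For an upper bound we repeat Section III with the displacement

$$\tfrac19L^2\left[(\mathcal E_2-\mathcal E_1)\,\boldsymbol\zeta_1-(\mathcal E_3-\mathcal E_2)\,\boldsymbol\zeta_3\right].$$

For a lower bound we repeat Section IV C with the wheel normal to the eigenvector of largest $|\mathcal E_i|$. The result is

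$$\tfrac16\max_i|\mathcal E_i|\,L^2-O(L^3)\ \le\ \delta_0\ \le\ \tfrac19(\mathcal E_3-\mathcal E_1)\,L^2+O(L^3),\tag{31}$$

where the remainders now depend on the spacetime. The two leading terms coincide whenever two tidal eigenvalues are equal. Their ratio never exceeds $4/3$.

## VIII. DISCUSSION

We have determined how strongly a static photon experiment can contradict uniform acceleration and Newtonian gravity.

For a rectangle with sides of order $L$, the discrepancy $\Omega glh/c^3$ proposed in [1] exceeds the bound (15) by a factor of order $r/L$. Rulers do not restore it, since $\gamma=N^2h$ and (11) and (24) show that the copy also reproduces proper lengths to $O(\varepsilon)$. Observing that phase would therefore falsify neither description. The falsification sought in [1] is nevertheless possible at tidal order, where the wheel gives an invariant factor of two and approaches the largest possible signal.

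As an illustration, take the Earth's value $GM/c^2r^3\simeq1.7\times10^{-23}\ \mathrm{m^{-2}}$, with $L=10$ km and $\Omega=10^{15}\ \mathrm{s^{-1}}$. The hexagonal wheel gives

$$\Delta\Phi_2\simeq\frac{6\,\Omega\,GML^3}{c^3r^3}\simeq3\times10^{-4}\ \text{rad}.$$

The stations must be located to well within $L\sqrt\varepsilon\simeq0.4$ mm. Without the cancellation (17), the corresponding scale would be $L\varepsilon\simeq2\times10^{-11}$ m. These figures describe an ideal instrument and leave out the Earth's rotation, its multipoles, losses and the internal structure of the stations.

Our sharp results concern static apparatus at leading order in $L/r$. The optimal constant in (30), and the exact value in (31) for three distinct tidal eigenvalues, remain open.

## APPENDIX A: FLIGHT TIMES AND CLOCK RATES

Measure lengths in units of $r$, and put $m=M/r$. Then

$$g=m(1-2m)^{-1/2},\qquad r_*=(1-2m)^{-1/2},\qquad M_*=m(1-2m)^{-3/2}.$$

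In all three theories, $h$ and $N$ are therefore smooth in position and in $m\in[0,m_0]$ near $O$. The normal coordinates also depend smoothly on $m$, and by compactness they exist on a ball independent of $m$.

At $m=0$ we have $h_{ij}=\delta_{ij}$ and $N=1$. Every spatial derivative of $h_{ij}$ and $\ln N$ is thus $O(m)$. The cubic Taylor remainders at the point $\ell\mathbf x$ are $O(m\ell^3)=O(\varepsilon\ell)$.

In the coordinates $\mathbf x$, the usual normal coordinate expansion now reads

$$L^{-2}h_{ij}n^in^j=1-\tfrac13R_q(\mathbf x,\mathbf n)+O(\varepsilon\ell),\qquad |\mathbf x|\le8,\tag{A1}$$

and the Christoffel symbols are $O(\varepsilon)$.

Take $|\mathbf x|,|\mathbf x'|\le2$. The straight segment between them has optical length less than $5L$, so a minimizing ray stays in the region of (A1). Its Euclidean unit tangent varies by $O(\varepsilon)$, and the mean of this tangent is parallel to $\mathbf n$. Hence the tangent is $\mathbf n+O(\varepsilon)$, and the ray stays within $O(\varepsilon)$ of the segment.

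It follows that $R_q$ along the ray equals $R_q(\mathbf x,\mathbf n)+O(\varepsilon^2)$, and that the Euclidean length of the ray is $|\mathbf x'-\mathbf x|\,[1+O(\varepsilon^2)]$. Integrating the square root of (A1) proves (7), uniformly down to coincident points.

By the conformal transformation of the connection, the Hessian of $\ln N$ with respect to $h$ at $O$ is

$$\nabla_i\nabla_jN+\nabla_iN\,\nabla_jN-g^2\gamma_{ij}.$$

Taylor's formula then gives (8).

## APPENDIX B: PROOF OF THE STRAIN INEQUALITY

Put $s=\rho^2$ and $u=z^2$, so that $s,u\ge0$ and $s+u\le1$. The direction $\hat{\boldsymbol\phi}$ is an eigenvector of $S$, and

$$0\le1+S_{\phi\phi}=2s+su\le2.$$

It remains to show that the $(\rho,z)$ blocks of $1+S$ and $1-S$ are positive semidefinite. For each block we check the diagonal entries and the determinant.

**The block of $1+S$.** Its diagonal entries are $3su\ge0$ and

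$$\tfrac12(4-2s-s^2-s^4-u)\ \ge\ \tfrac12(1-s)(3+2s+s^2+s^3)\ \ge\ 0,$$

where we used $u\le1-s$. Since $S_{\rho z}^2=4su(1-s^3)^2$, its determinant is at least $\tfrac12su(1-s)P(s)$, with

$$\begin{aligned}
P(s)&=3(3+2s+s^2+s^3)-8(1-s^3)(1+s+s^2)\\
&=1-2s-5s^2+11s^3+8s^4+8s^5\\
&=(1-s-3s^2)^2+s^3(5-s+8s^2)\ \ge\ 0.
\end{aligned}$$

**The block of $1-S$.** Its diagonal entries are $2-3su\ge5/4$ and $\tfrac12(2s+s^2+s^4+u)\ge0$. Twice its determinant is

$$D(u)=(2-3su)(2s+s^2+s^4+u)-8su(1-s^3)^2.$$

This function is concave in $u$, and $D(0)\ge0$. It is therefore enough to check $u=1-s$. Using $(1-s^3)^2\le1-s^3$, we find

$$\begin{aligned}
D(1-s)&\ge(2-3s+3s^2)(1+s+s^2+s^4)-8s(1-s)(1-s^3)\\
&=(1-2s)(2-5s)+s^4(13-11s+3s^2).
\end{aligned}$$

The second term is at least $2s^4$. The first is negative only for $2/5<s<1/2$, where it is at least $-1/40$. On that interval $2s^4>32/625>1/40$. Hence $D\ge0$, which proves (13).

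## APPENDIX C: RIGIDITY OF A SURVEYED APPARATUS

Let the nominal positions $\mathbf x_a$ lie in the unit ball and include $0,\mathbf e_1,\mathbf e_2,\mathbf e_3$. Consider a placement within a small tolerance $\eta$, with $O$ at the reference point, and put $\eta'=\eta+\varepsilon$.

Its normal coordinates satisfy $|\mathbf y_a|\le1+\eta$. Equation (7) therefore applies and gives $|\mathbf y_a-\mathbf y_b|=|\mathbf x_a-\mathbf x_b|+O(\eta')$. The origin is a station, so the polarization identity gives

$$\mathbf y_a\cdot\mathbf y_b=\mathbf x_a\cdot\mathbf x_b+O(\eta').\tag{C1}$$

Let $Y$ be the matrix whose columns are the actual positions of the three survey stations. By (C1), $Y^TY=1+O(\eta')$. The polar decomposition then gives $Y=U+O(\eta')$ with $U$ orthogonal.

Equation (C1) also gives $Y^T\mathbf y_a=\mathbf x_a+O(\eta')$ for every station. Therefore $\mathbf y_a=U\mathbf x_a+O(\eta')$, with a constant independent of the number of stations. This is (19).
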